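\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}
\numberwithin{equation}{section}

\title{\sf Over-relaxation makes alternating projections optimal\\ for arbitrary convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that over-relaxation accelerates alternating projections for arbitrary pairs of intersecting closed convex sets, and that no deterministic method using the two projections has a better dimension-free rate. Without any regularity assumption, the relaxation parameters $2k/(k+1)$ reduce the infeasibility to $1/k$ times the initial distance after $k$ projections. This is exactly the minimax value. Under a Lipschitzian error bound, Young's formula for successive over-relaxation remains valid: the factor $\cos\theta$ per projection improves to the optimal $\sqrt{(1-\sin\theta)/(1+\sin\theta)}$. For general consistent error bounds we give a parameter-free relaxation rule with an explicit rate. In the H\"olderian case it doubles the known exponent, from $\gamma/(2(1-\gamma))$ to $\gamma/(1-\gamma)$. For three or more sets the acceleration is available in the product space, and we show that no choice of weights and relaxation parameters in $[0,2]$ achieves it in the original space. Applications to conic feasibility problems are included.
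\end{abstract}

\section{Introduction}

Let $C_1,\ldots,C_m$ be closed convex subsets of a Euclidean space $\E$ that have a common point. The convex feasibility problem is to
\begin{equation}\label{CFP}
\text{find } x\in C:=\bigcap_{i=1}^m C_i. \tag{CFP}
\end{equation}
The classical algorithms for \eqref{CFP} have the form
\begin{equation}\label{scheme}
x^{k}=\sum_{i=1}^m \omega_i^k\big[(1-\alpha_i^k)I+\alpha_i^kP_{C_i}\big](x^{k-1}),
\end{equation}
with nonnegative weights $\omega_i^k$ summing to one and \emph{relaxation parameters} $\alpha_i^k\in[0,2]$, see \cite{BB96}. Relaxation parameters have been part of these methods since the work of Agmon \cite{Ag54}, Motzkin and Schoenberg \cite{MS54}, and Gubin, Polyak and Raik \cite{GPR67}. We address two questions.
\begin{enumerate}[$(1)$]
\item Can a good choice of relaxation parameters improve the order of convergence for general convex sets?
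\item What is the best rate attainable by any method that sees the sets only through their projections?
\end{enumerate}

Rates for \eqref{scheme} are governed by \emph{error bounds}, which estimate $\dist(x,C)$ in terms of the infeasibility $d(x):=\max_i\dist(x,C_i)$. Liu and Louren\c{c}o \cite{LL24} showed that every instance of \eqref{CFP} has a \emph{consistent error bound} $\dist(x,C)\le\Phi(d(x),\norm{x})$, and they expressed convergence rates in terms of $\Phi$. Their analysis is refined and extended in \cite{LL24b}. For example, a Lipschitzian bound $\dist(x,C)\le\kappa\, d(x)$ yields accuracy $\varepsilon$ after $O(\kappa^2\ln(1/\varepsilon))$ steps. A H\"olderian bound $\dist(x,C)\le\kappa\, d(x)^\gamma$ with $\gamma<1$ yields the rate $O(k^{-\gamma/(2(1-\gamma))})$, as in \cite{BLT17,BLY14,DLW17}.

These results rest on the fact that a relaxed projection onto $C_i$ decreases $\dist^2(x,C)$ by at least $\alpha(2-\alpha)\dist^2(x,C_i)$. The coefficient is largest at $\alpha=1$ and vanishes at $\alpha=2$, so this argument cannot detect a benefit of \emph{over-relaxation}, that is, of taking $\alpha>1$.

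For two \emph{subspaces} the benefit is well known. Alternating projections are then a two-block Gauss--Seidel method, and Young's theory of successive over-relaxation \cite{Yo54} applies. If the Friedrichs angle is $\theta$, the choice $\alpha=2/(1+\sin\theta)$ improves the factor per projection from $\cos\theta\approx1-\theta^2/2$ to
\begin{equation}\label{lamtheta}
\lambda_\theta:=\sqrt{\frac{1-\sin\theta}{1+\sin\theta}}\approx1-\theta .
\end{equation}
Variable parameters in the linear case go back to Golub and Varga \cite{GV61}. The work closest to ours is that of F\"alt and Giselsson. They obtained \eqref{lamtheta} for projections onto subspaces \cite{FG17} and extended it locally to smooth manifolds \cite{FG24}. For convex sets, their result is asymptotic and requires the iteration to identify smooth pieces of the two boundaries, a property that they show can fail.

We show that no smoothness or linear structure is needed. The idea is to follow the projected points $p^k$ instead of the iterates $x^k$. For any two convex sets and constant $\alpha\in[1,2)$, we prove that
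\[
\dist^2(p^k,C)-\dist^2(p^{k+1},C)\ \ge\ \frac{\alpha}{2-\alpha}\,d(p^k)^2-O\big((\alpha-1)^k\big).
\]
Up to the last term, this is the sufficient decrease condition of \cite{LL24}, with a coefficient that tends to infinity as $\alpha\to2$.

\subsection{Our contributions}

For two sets we obtain the following rates, where $k$ counts projections and $r_0=\dist(x^0,C)$. The first row bounds the infeasibility and the others bound the distance to $C$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
\hline
Error bound & Known for \eqref{scheme} & With over-relaxation & \\
\hline
none & $O(k^{-1/2})$ & $r_0/k$ & Theorem~\ref{thm:free}\\
Lipschitzian & $O(\cos^k\theta)$ & $O(k\lambda_\theta^k)$ & Theorem~\ref{thm:young}\\
H\"olderian & $O(k^{-\frac{\gamma}{2(1-\gamma)}})$ & $O(k^{-\frac{\gamma}{1-\gamma}})$ & Theorem~\ref{thm:holder}\\
entropic & $O(e^{-ck^{1/3}})$ & $O(e^{-ck^{1/2}})$ & Corollary~\ref{cor:rates}\\
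\hline
\end{tabular}
\end{center}

\begin{itemize}
\item We answer question (1) affirmatively for two sets. To our knowledge, these are the first accelerated rates for the scheme \eqref{scheme} on general convex sets. Theorem~\ref{thm:general} covers every consistent error bound, using a relaxation rule that needs no knowledge of it.

\item We answer question (2) for two sets, for deterministic methods and dimension-free bounds. The bound $r_0/k$ is optimal including its constant, and the factor $\lambda_\theta$ is optimal (Theorem~\ref{thm:lower}). For concave, regularly varying error bounds of index less than one, our rate is optimal up to constants (Corollary~\ref{cor:lower}).

\item For $m\ge3$, the answer to question (1) is negative in the worst case. No choice of parameters in \eqref{scheme}, even an adaptive one, improves the order $\kappa^2$ or the exponent $\gamma/(2(1-\gamma))$ (Theorem~\ref{thm:three} and Corollary~\ref{cor:lower}). Over-relaxation in the product space restores the acceleration (Proposition~\ref{prop:product}).
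\end{itemize}

Section~\ref{sec:not} fixes the notation and Section~\ref{sec:key} proves the basic inequality. Section~\ref{sec:rates} derives the rates and Section~\ref{sec:lower} the lower bounds. Section~\ref{sec:cone} treats conic problems, and Section~\ref{sec:conc} compares our results with momentum methods.

\section{Notation}\label{sec:not}

The space $\E$ is finite-dimensional, with inner product $\ip{\cdot}{\cdot}$ and norm $\norm{\cdot}$. For a nonempty closed convex set $S$, we write $P_S$ for the projection onto $S$. A vector $v$ is \emph{normal} to $S$ at $p\in S$ if $\ip{v}{y-p}\le0$ for all $y\in S$. Every nonnegative multiple of $x-P_S(x)$ is normal to $S$ at $P_S(x)$. The starting point is $x^0$, and we assume that $r_0:=\dist(x^0,C)>0$. For positive sequences, $a_k\asymp b_k$ means that $a_k/b_k$ is bounded above and away from zero.

\section{Relaxed alternating projections}\label{sec:key}

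\subsection{Error bounds and angles}

Error bounds will only be needed on the set
\[
\Omega:=\{x\in\E \mid \norm{x-c}\le\norm{x^0-c}\ \text{ for all }c\in C\}.
\]
Note that $\dist(x,C)\le r_0$ for $x\in\Omega$.

\begin{definition}[Modulus]
A nondecreasing function $\varphi:[0,\infty)\to[0,\infty)$ with $\lim_{a\to0_+}\varphi(a)=0$ is a \emph{modulus} for \eqref{CFP} if
\[
\dist(x,C)\le\varphi(d(x))\qquad\forall\,x\in\Omega .
\]
\end{definition}

Taking $c=P_C(0)$ shows that $\norm{x}\le R:=\norm{x^0}+2\dist(0,C)$ on $\Omega$. Hence, if $\Phi$ is a consistent error bound function in the sense of \cite[Definition~3.1]{LL24}, then $\Phi(\cdot,R)$ is a modulus. In particular, a modulus always exists \cite[Proposition~3.3]{LL24}.

Until Section~\ref{sec:three} we take $m=2$ and call the sets $A$ and $B$.

\begin{definition}[Angle]
Let $\theta\in(0,\pi/2)$. The sets $A$ and $B$ \emph{meet at angle at least $\theta$} if
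\[
\sin\theta\,\dist(x,C)\le d(x)\qquad\forall\,x\in(A\cup B)\cap\Omega .
\]
\end{definition}

For subspaces, this says that the Friedrichs angle is at least $\theta$. A Lipschitzian modulus $\varphi(a)=\kappa a$ with $\kappa>1$ gives the condition with $\sin\theta=1/\kappa$.

\begin{lemma}[Law of cosines]\label{lem:cos}
Suppose that $A$ and $B$ meet at angle at least $\theta$. Let $y\in A\cap\Omega$ and $z\in B\cap\Omega$, and put $s=\dist(y,C)$ and $s'=\dist(z,C)$. Then
\[
\norm{y-z}^2\ge s^2+s'^2-2ss'\cos\theta .
\]
\end{lemma}

\begin{proof}
By symmetry we may assume that $s\ge s'$. If $s'=0$, then $z\in C$ and the claim is clear. Otherwise let $c=P_C(z)$ and $\ell=\norm{y-c}$, so that $\ell\ge s\ge s'$. Let $\psi$ be the angle between $y-c$ and $z-c$.

Suppose that $\psi<\theta$. Since $0\le s'\cos\psi\le\ell$, the projection of $z$ onto the line through $c$ and $y$ lies in the segment $[c,y]\subseteq A$. Then $d(z)\le s'\sin\psi<s'\sin\theta$, a contradiction. Hence $\psi\ge\theta$ and
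$\norm{y-z}^2\ge\ell^2+s'^2-2\ell s'\cos\theta$.
The right-hand side is increasing in $\ell$ on $[s',\infty)$, so we may replace $\ell$ by $s$.
\end{proof}

\subsection{The basic inequality}

Let $S_k=A$ for odd $k$ and $S_k=B$ for even $k$. Given $\alpha_k\in[1,2)$, we study the following instance of \eqref{scheme}:
\begin{equation}\label{RAP}
p^k=P_{S_k}(x^{k-1}),\qquad x^k=(1-\alpha_k)x^{k-1}+\alpha_kp^k,\qquad k\ge1. \tag{RAP}
\end{equation}
Put $\rho_k:=\alpha_k-1\in[0,1)$ and $t_k:=\alpha_k/(2-\alpha_k)\ge1$. Then
\begin{equation}\label{eq:t}
(t_k+1)\rho_k=t_k-1,\qquad (t_k+1)\alpha_k=2t_k .
\end{equation}
The vector $v^k:=x^{k-1}-p^k$ is normal to $S_k$ at $p^k$, and
\begin{equation}\label{eq:v}
x^k=p^k-\rho_kv^k,\qquad p^k-p^{k+1}=v^{k+1}+\rho_kv^k .
\end{equation}
We will use the four quantities
\begin{align*}
r_k&:=\dist(x^k,C), & G_k&:=\norm{p^k-p^{k+1}}^2,\\
s_k&:=\dist(p^k,C), & D_k&:=\norm{v^{k+1}}^2-\rho_k^2\norm{v^k}^2 .
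\end{align*}
One of $p^k,p^{k+1}$ lies in $A$ and the other in $B$, so both $d(p^k)$ and $d(p^{k+1})$ are at most $\sqrt{G_k}$. Also, $G_k=D_k$ whenever $\alpha_k=1$.

\begin{lemma}[Fej\'er estimates]\label{lem:fejer}
For every $k\ge1$ and $c\in C$, the following hold.
\begin{enumerate}[$(i)$]
\item $\norm{x^k-c}^2\le\norm{x^{k-1}-c}^2-(1-\rho_k^2)\norm{v^k}^2$ and $\norm{p^k-c}\le\norm{x^{k-1}-c}$. In particular, $x^k,p^k\in\Omega$ and $r_k\le r_{k-1}$. Moreover, $\norm{v^k}\le r_0$.
\item $D_k\le\norm{p^k-c}^2-\norm{p^{k+1}-c}^2$ and $D_k\le s_k^2-s_{k+1}^2$.
\item $r_k^2\le\rho_k^2r_{k-1}^2+(1-\rho_k^2)s_k^2$.
\item If $r_k\to0$, then $\{x^k\}$ converges to some $x^*\in C$, and $\norm{x^k-x^*}\le2r_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\ip{v^k}{p^k-c}\ge0$, expanding $x^{k-1}=p^k+v^k$ and $x^k=p^k-\rho_kv^k$ gives
\begin{align}
\norm{p^k-c}^2+\norm{v^k}^2&\le\norm{x^{k-1}-c}^2,\label{eq:f1}\\
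\norm{x^k-c}^2&\le\norm{p^k-c}^2+\rho_k^2\norm{v^k}^2.\label{eq:f2}
\end{align}
These imply $(i)$. Combining \eqref{eq:f2} with \eqref{eq:f1} at index $k+1$ gives the first inequality in $(ii)$, and the choice $c=P_C(p^k)$ gives the second. Minimizing over $c$ in \eqref{eq:f1} and \eqref{eq:f2} gives $\norm{v^k}^2\le r_{k-1}^2-s_k^2$ and $r_k^2\le s_k^2+\rho_k^2\norm{v^k}^2$, which prove $(iii)$. By $(i)$, all $x^j$ with $j\ge k$ lie in the ball of radius $r_k$ around $P_C(x^k)$. This proves $(iv)$.
\end{proof}

Lemma~\ref{lem:fejer} compares each projection with the points of $C$. The next result compares two successive projections onto the same set. It uses the hypothesis $\alpha_k\ge1$, which makes $\rho_kv^k$ a normal vector.

\begin{theorem}[Basic inequality]\label{thm:key}
For every $k\ge2$,
\begin{equation}\label{eq:key}
t_kG_k-D_k\ \le\ \rho_k\,(t_kG_{k-1}-D_{k-1}).
\end{equation}
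\end{theorem}

\begin{proof}
Write $\alpha,\rho,t$ for $\alpha_k,\rho_k,t_k$, and let $u=v^{k+1}$, $v=v^k$ and $w=\rho_{k-1}v^{k-1}$. By \eqref{eq:v},
\[
p^{k-1}-p^k=v+w,\qquad p^k-p^{k+1}=u+\rho v,\qquad p^{k-1}-p^{k+1}=u+w+\alpha v.
\]
The vectors $w$ and $u$ are normal to the set $S_{k-1}=S_{k+1}$ at $p^{k-1}$ and $p^{k+1}$, respectively. Hence $\ip{w-u}{p^{k-1}-p^{k+1}}\ge0$, that is,
\begin{equation}\label{eq:mono}
\norm{u}^2+\alpha\ip{u}{v}\le\norm{w}^2+\alpha\ip{w}{v}.
\end{equation}
On the other hand, by \eqref{eq:t},
\begin{equation}\label{eq:id1}
\begin{aligned}
tG_k-D_k&=t\norm{u+\rho v}^2-\norm{u}^2+\rho^2\norm{v}^2\\
&=\rho(t+1)\big(\norm{u}^2+\alpha\ip{u}{v}+\rho\norm{v}^2\big)
\end{aligned}
\end{equation}
and
\begin{align*}
tG_{k-1}-D_{k-1}&=t\norm{v+w}^2-\norm{v}^2+\norm{w}^2\\
&=(t+1)\big(\norm{w}^2+\alpha\ip{w}{v}+\rho\norm{v}^2\big).
\end{align*}
Now \eqref{eq:key} follows from \eqref{eq:mono}.
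\end{proof}

\begin{corollary}[Amplified sufficient decrease]\label{cor:dec}
Let $\alpha_k=\alpha\in[1,2)$ for all $k$, and put $\rho=\alpha-1$ and $t=\alpha/(2-\alpha)$. Then
\[
s_k^2-s_{k+1}^2\ \ge\ tG_k-4(t+1)\rho^kr_0^2\qquad\forall\,k\ge1 .
\]
\end{corollary}

\begin{proof}
The identity \eqref{eq:id1} also holds for $k=1$. Since $\norm{v^1},\norm{v^2}\le r_0$, it gives $tG_1-D_1\le4\rho(t+1)r_0^2$. By Theorem~\ref{thm:key}, $tG_k-D_k\le4(t+1)\rho^kr_0^2$. It remains to apply Lemma~\ref{lem:fejer}$(ii)$.
\end{proof}

\section{Convergence analysis}\label{sec:rates}

\subsection{Convergence without error bounds}

\begin{theorem}\label{thm:free}
Let $\alpha_k=2k/(k+1)$ in \eqref{RAP}. Then, for every $k\ge1$ and $c\in C$,
\begin{equation}\label{eq:ball}
\norm{(k+1)p^{k+1}-kp^k-c}\le\norm{p^1-c}.
\end{equation}
Consequently,
\begin{equation}\label{eq:free}
\dist(p^k,A)+\dist(p^k,B)\le\frac{r_0}{k},\qquad \norm{p^{k+1}-p^k}\le\frac{2s_1}{k+1},
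\end{equation}
and $\{x^k\}$ and $\{p^k\}$ converge to the same point of $C$.
\end{theorem}

\begin{proof}
Here $t_k=k$ and $\rho_k=(k-1)/(k+1)$. Let $U_k:=k(k+1)G_k-kD_k$. Multiplying \eqref{eq:key} by $k+1$ gives $U_k\le U_{k-1}+D_k$ for $k\ge2$. Since $\alpha_1=1$, we have $U_1=D_1$. Therefore
\[
k(k+1)G_k\le kD_k+\sum_{j=1}^kD_j .
\]
Put $q^k=p^k-c$. By Lemma~\ref{lem:fejer}$(ii)$,
\[
k(k+1)\norm{q^k-q^{k+1}}^2\le k\big(\norm{q^k}^2-\norm{q^{k+1}}^2\big)+\norm{q^1}^2-\norm{q^{k+1}}^2 .
\]
After expansion this reads $\norm{(k+1)q^{k+1}-kq^k}^2\le\norm{q^1}^2$, which is \eqref{eq:ball}.

Now take $c=P_C(p^1)$. The point $(kp^k+c)/(k+1)$ belongs to $S_k$, and by \eqref{eq:ball} it is within $s_1/(k+1)$ of $p^{k+1}\in S_{k+1}$. Together with $\dist(p^1,B)\le s_1\le r_0$, this proves the first bound in \eqref{eq:free}. Since $x^1=p^1$, Lemma~\ref{lem:fejer}$(i)$ gives $\norm{p^k-c}\le s_1$. The vector on the left of \eqref{eq:ball} equals $(k+1)(p^{k+1}-p^k)+(p^k-c)$, so the second bound follows.

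Finally, $\sum_k(1-\rho_k^2)\norm{v^k}^2<\infty$ by Lemma~\ref{lem:fejer}$(i)$, while $\sum_k(1-\rho_k^2)=\infty$. Thus $v^k\to0$ along a subsequence. Since $d(p^k)\to0$ and $\Omega$ is compact, the sequence $x^{k-1}=p^k+v^k$ has a cluster point in $C$. By Lemma~\ref{lem:fejer}$(i)$, both sequences converge to it.
\end{proof}

\subsection{Lipschitzian error bounds and Young's formula}

Let $\lambda(\alpha,\theta)$ be the largest absolute value of a root of Young's equation
\begin{equation}\label{eq:youngeq}
z^2-\alpha\cos\theta\,z+\alpha-1=0 .
\end{equation}
The discriminant is $(2-\alpha)^2-\alpha^2\sin^2\theta$, which vanishes at $\alpha_\theta:=2/(1+\sin\theta)$. Thus
\[
\lambda(\alpha,\theta)=\begin{cases}
\frac12\Big(\alpha\cos\theta+\sqrt{(2-\alpha)^2-\alpha^2\sin^2\theta}\Big)&\text{if }1\le\alpha<\alpha_\theta,\\[3pt]
\sqrt{\alpha-1}&\text{if }\alpha_\theta\le\alpha<2 .
\end{cases}
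\]
This number lies in $(0,1)$, and we have $\lambda(1,\theta)=\cos\theta$ and $\lambda(\alpha_\theta,\theta)=\lambda_\theta$.

\begin{theorem}[Young's formula for convex sets]\label{thm:young}
Suppose that $A$ and $B$ meet at angle at least $\theta$. Let $\alpha_k=\alpha\in[1,2)$ for all $k$, and put $\lambda=\lambda(\alpha,\theta)$. Then
\[
\dist(p^k,C)\le(2k-1)\,\lambda^{k-1}r_0\qquad\forall\,k\ge1 .
\]
The iterates converge to some $x^*\in C$. We have $\norm{x^k-x^*}=O(\lambda^k)$ if $\alpha\ne\alpha_\theta$, and $\norm{x^k-x^*}=O(k\lambda_\theta^k)$ if $\alpha=\alpha_\theta$.
\end{theorem}

\begin{proof}
Let $\rho=\alpha-1$ and $t=\alpha/(2-\alpha)$. Lemma~\ref{lem:cos} gives $G_k\ge s_k^2+s_{k+1}^2-2s_ks_{k+1}\cos\theta$. We insert this in Corollary~\ref{cor:dec} and divide by $t+1$. By \eqref{eq:t}, the result is
\begin{equation}\label{eq:quad}
s_{k+1}^2-\alpha\cos\theta\,s_ks_{k+1}+\rho s_k^2\le4\rho^kr_0^2 .
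\end{equation}
We claim that
\begin{equation}\label{eq:rec}
s_{k+1}\le\lambda s_k+2\rho^{k/2}r_0 .
\end{equation}
We may assume that $s_{k+1}>\lambda s_k$. If $\alpha\le\alpha_\theta$, then \eqref{eq:youngeq} has real roots $\lambda\ge\lambda'\ge0$, and the left-hand side of \eqref{eq:quad} is $(s_{k+1}-\lambda s_k)(s_{k+1}-\lambda's_k)$. If $\alpha>\alpha_\theta$, then $\alpha\cos\theta<2\sqrt\rho=2\lambda$. In both cases the left-hand side of \eqref{eq:quad} is at least $(s_{k+1}-\lambda s_k)^2$, which proves \eqref{eq:rec}.

Iterating \eqref{eq:rec}, and using $s_1\le r_0$, we obtain
\[
s_k\le\lambda^{k-1}r_0\Big(1+2\sum_{j=1}^{k-1}(\sqrt\rho/\lambda)^j\Big).
\]
The product of the roots of \eqref{eq:youngeq} is $\rho$, so $\sqrt\rho\le\lambda$ and the first assertion follows. If $\alpha<\alpha_\theta$, then $\sqrt\rho<\lambda$, so $s_k=O(\lambda^k)$. If $\alpha>\alpha_\theta$, the quadratic form in \eqref{eq:quad} is positive definite, so again $s_k=O(\rho^{k/2})=O(\lambda^k)$.

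By Lemma~\ref{lem:fejer}$(iii)$, $r_k\le\rho r_{k-1}+s_k$. Since $\rho\le\lambda^2<\lambda$, the bounds $O(\lambda^k)$ and $O(k\lambda^k)$ pass from $s_k$ to $r_k$. Lemma~\ref{lem:fejer}$(iv)$ finishes the proof.
\end{proof}

\begin{remark}[Two lines are the worst case]
Let $A$ and $B$ be lines through the origin of $\R^2$ at angle $\theta$. The signed lengths $\sigma_k$ of the points $p^k$ satisfy $\sigma_{k+1}=\alpha\cos\theta\,\sigma_k-(\alpha-1)\sigma_{k-1}$, whose characteristic equation is \eqref{eq:youngeq}. So the factor $\lambda(\alpha,\theta)$ cannot be improved for any $\alpha\in[1,2)$.
\end{remark}

\subsection{General consistent error bounds}

We now use the parameters of Theorem~\ref{thm:free}, and start them over whenever the distance between consecutive projections has been halved. Resetting after a fixed amount of progress is a standard device for accelerated methods \cite{RG22,RA20}.

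\begin{definition}[Adaptive rule]\label{def:rule}
At step $k=1$, set $j=1$, $h=+\infty$ and $\alpha_1=1$. At each step $k\ge2$, after computing $p^k$, do the following.
\begin{enumerate}[$(a)$]
\item If $\norm{p^k-p^{k-1}}\le h/2$, perform a \emph{reset}: set $h:=\norm{p^k-p^{k-1}}$ and $j:=1$. Otherwise, increase $j$ by one.
\item Set $\alpha_k:=2j/(j+1)$.
\end{enumerate}
\end{definition}

In the next theorem, the assumption $\varphi(a)\ge a$ can always be met by replacing $\varphi(a)$ with $\max\{\varphi(a),a\}$.

\begin{theorem}\label{thm:general}
Let $\varphi$ be a modulus with $\varphi(a)\ge a$ on $[0,2r_0]$. Under the adaptive rule, the iterates of \eqref{RAP} converge to some $x^*\in C$. For every $\varepsilon\in(0,2r_0]$, we have $\dist(x^k,C)\le\varphi(\varepsilon)$ and $\norm{x^k-x^*}\le2\varphi(\varepsilon)$ whenever
\begin{equation}\label{eq:general}
k\ \ge\ 2+8\int_\varepsilon^{2r_0}\frac{\varphi(a)}{a^2}\,da .
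\end{equation}
\end{theorem}

\begin{proof}
Let $2=k_1<k_2<\cdots$ be the steps at which resets occur, and let $h_i$ be the value given to $h$ at step $k_i$. Then $h_1=\dist(p^1,B)\le r_0$ and $h_{i+1}\le h_i/2$. At a reset we have $x^{k_i}=p^{k_i}\in\Omega$ and $d(p^{k_i})\le h_i$. Hence
\begin{equation}\label{eq:stage}
r_k\le s_{k_i}\le\varphi(h_i)\qquad\forall\,k\ge k_i .
\end{equation}

Suppose that $h_i>0$. From step $k_i$ until the next reset, the iteration is that of Theorem~\ref{thm:free}, with $p^{k_i}$ in the role of $p^1$ and with $A$ and $B$ possibly exchanged. If $j\ge1$ and no reset occurs at the steps $k_i+1,\ldots,k_i+j$, then \eqref{eq:free} gives
\[
\frac{h_i}{2}<\norm{p^{k_i+j}-p^{k_i+j-1}}\le\frac{2\varphi(h_i)}{j+1}.
\]
So the next reset does occur. Since also $\varphi(h_i)\ge h_i$, we get
\[
k_{i+1}-k_i\le\frac{4\varphi(h_i)}{h_i}\le8\int_{h_i}^{2h_i}\frac{\varphi(a)}{a^2}\,da .
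\]

Let $l$ be the first index with $h_l\le\varepsilon$. The intervals $(h_i,2h_i)$ with $i<l$ are disjoint and contained in $[\varepsilon,2r_0]$. Thus $k_l$ is at most the right-hand side of \eqref{eq:general}. The conclusion follows from \eqref{eq:stage} and Lemma~\ref{lem:fejer}$(iv)$.
\end{proof}

The ratio $\varphi(a)/a$ is the condition number of the problem at scale $a$. Halving the infeasibility at that scale costs a number of steps proportional to this ratio. The estimates in \cite{LL24} involve its square.

\begin{corollary}\label{cor:rates}
In the setting of Theorem~\ref{thm:general}, the following hold.
\begin{enumerate}[$(i)$]
\item If $\varphi$ is regularly varying at $0$ with index $\gamma\in[0,1)$, then $O(\varphi(\varepsilon)/\varepsilon)$ steps suffice to reach $\dist(x^k,C)\le\varphi(\varepsilon)$.
\item If $\varphi(a)=\kappa a^\gamma$ near $0$, with $\gamma\in(0,1)$, then $\norm{x^k-x^*}=O(k^{-\gamma/(1-\gamma)})$.
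\item If $\varphi(a)=\kappa a\ln(1/a)$ near $0$, then $\norm{x^k-x^*}=O(e^{-c\sqrt k})$ for some $c>0$.
\item If $\varphi(a)=\kappa a$, then $\dist(x^k,C)\le2\kappa r_0\,e^{-(k-2)/(8\kappa)}$ for $k\ge2$.
\end{enumerate}
\end{corollary}

\begin{proof}
In case $(i)$, Karamata's theorem \cite[Proposition~1.5.8]{BGT87} shows that the integral in \eqref{eq:general} is asymptotic to $\varphi(\varepsilon)/((1-\gamma)\varepsilon)$ as $\varepsilon\to0_+$. In the other three cases, the integral equals $\kappa\varepsilon^{\gamma-1}/(1-\gamma)+O(1)$, $\frac\kappa2\ln^2(1/\varepsilon)+O(1)$ and $\kappa\ln(2r_0/\varepsilon)$, respectively. Solving \eqref{eq:general} for $\varepsilon$ gives the stated rates.
\end{proof}

\subsection{H\"olderian error bounds without resets}

In the H\"olderian case, a fixed increasing sequence of parameters gives the same rate.

\begin{theorem}\label{thm:holder}
Suppose that $\varphi(a)=\kappa a^\gamma$ is a modulus, where $\gamma\in(0,1)$. Let $b>2/(1-\gamma)$ and
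\[
\alpha_k=1+\frac{k-1}{k-1+b}.
\]
Then the iterates of \eqref{RAP} converge to some $x^*\in C$, and $\norm{x^k-x^*}\le Mk^{-\gamma/(1-\gamma)}$ for all $k\ge1$. The constant $M$ depends only on $\kappa$, $\gamma$ and $b$.
\end{theorem}

\begin{proof}
Put $\beta=\gamma/(1-\gamma)$, so that $b>2+2\beta$. We have $t_k=1+2(k-1)/b$. Define $W_1=1$ and $W_k=W_{k-1}/\rho_k$ for $k\ge2$. Then $W_k\asymp k^b$. Let $w_0=0$ and
\[
V_k:=W_k\Big(G_k-\frac{D_k}{t_k}\Big),\qquad w_k:=W_k\Big(\frac1{t_k}-\frac1{t_{k+1}}\Big)=\frac{2W_k}{b\,t_kt_{k+1}}\qquad(k\ge1).
\]
Since $w_k\asymp k^{b-2}$ and $w_k/w_{k-1}=1+O(1/k)$, we have $|w_k-w_{k-1}|=O(k^{b-3})$.

We have $V_1=0$, and multiplying \eqref{eq:key} by $W_k/t_k$ gives $V_k\le V_{k-1}+w_{k-1}D_{k-1}$. By Lemma~\ref{lem:fejer}$(ii)$ and summation by parts,
\[
V_k\le\sum_{j=1}^{k-1}w_j(s_j^2-s_{j+1}^2)\le\sum_{j=1}^{k-1}(w_j-w_{j-1})s_j^2 .
\]
Moreover, $D_k\le s_k^2-s_{k+1}^2\le2s_k(s_k-s_{k+1})\le2s_k\sqrt{G_k}$. Hence $D_k/t_k\le G_k/2+2s_k^2/t_k^2$, and
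\[
\frac{G_k}{2}\le\frac{2s_k^2}{t_k^2}+\frac1{W_k}\sum_{j=1}^{k-1}(w_j-w_{j-1})s_j^2 .
\]

Let $M_k:=\max_{1\le j\le k}j^\beta s_j$. Because $b-3-2\beta>-1$, the last inequality gives $\sqrt{G_k}\le KM_kk^{-\beta-1}$, where $K$ depends only on $b$ and $\gamma$. The error bound at $p^k$ and the identity $\gamma(\beta+1)=\beta$ now yield $k^\beta s_k\le\kappa(KM_k)^\gamma$. As $\{M_k\}$ is nondecreasing, it follows that $M_k\le\kappa(KM_k)^\gamma$. Therefore $M_k\le(\kappa K^\gamma)^{1/(1-\gamma)}$, and $s_k=O(k^{-\beta})$.

Finally, $r_1=s_1$ and $1-\rho_k^2=O(1/k)$. Lemma~\ref{lem:fejer}$(iii)$ gives
\[
W_k^2r_k^2\le W_{k-1}^2r_{k-1}^2+O(k^{2b-1-2\beta}).
\]
Summing, we get $r_k=O(k^{-\beta})$, and Lemma~\ref{lem:fejer}$(iv)$ applies.
\end{proof}

\section{Lower bounds and comparison of convergence rates}\label{sec:lower}

\subsection{The case of two sets}

A \emph{deterministic projection method} on $\R^n$ starts from $x^0=0$ and makes $N$ calls. In each call it names an arbitrary point and one of the two sets, and it receives the projection of that point onto that set. It then returns a point $\hat x$. Each call, and the output, may depend in any way on the earlier answers. The method may be told $r_0$ and a valid angle or modulus.

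The next proof adapts the resisting oracle and the tridiagonal examples of Nemirovski, Yudin and Nesterov \cite{NY83,Ne04}.

\begin{theorem}\label{thm:lower}
Let $N\ge1$, $r_0>0$ and $\theta\in(0,\pi/2)$, and let $n$ be sufficiently large in terms of $N$ and $\theta$. For every deterministic projection method on $\R^n$ with $N$ calls, the following hold.
\begin{enumerate}[$(i)$]
\item There are affine subspaces $A,B$ with $\dist(0,C)=r_0$ for which
\[
\dist(\hat x,A)+\dist(\hat x,B)\ge r_0/N .
\]
\item There are affine subspaces $A,B$ with $\dist(0,C)=r_0$ for which $\dist(\hat x,C)\ge\lambda_\theta^Nr_0$ and
\begin{equation}\label{eq:sumeb}
\sin\theta\,\dist(x,C)\le\dist(x,A)+\dist(x,B)\qquad\forall\,x\in\R^n .
\end{equation}
In particular, these subspaces meet at angle at least $\theta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $L\ge N$ and $\lambda\in(0,1]$. In $\R^L$, consider the equations
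\[
(E_1)\quad \xi_1=\eta,\qquad\qquad (E_j)\quad \xi_j=\lambda\xi_{j-1}\quad(2\le j\le L).
\]
Their unique solution is $\xi^*=\eta(1,\lambda,\ldots,\lambda^{L-1})$, and we choose $\eta>0$ so that $\norm{\xi^*}=r_0$. Let $A_0$ and $B_0$ be the solution sets of the odd-numbered and the even-numbered equations, respectively. Equations of the same parity involve disjoint sets of coordinates. Hence the projection onto $A_0$ or $B_0$ changes only coordinates that occur in violated equations.

By exchanging the names of the sets, we may assume that the first call is addressed to $B$. Let $n\ge L+N+1$. We will take
\[
A=\{x\mid U^\top x\in A_0\},\qquad B=\{x\mid U^\top x\in B_0\},
\]
where $U$ has orthonormal columns $u_1,\ldots,u_L\in\R^n$. Then $P_A(x)=x+U(P_{A_0}(U^\top x)-U^\top x)$, and similarly for $B$. The distances from $x$ to $A$, $B$ and $C$ equal those from $U^\top x$ to $A_0$, $B_0$ and $\xi^*$.

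Let $y^1,\ldots,y^N$ be the points named in the calls, and let $y^{N+1}=\hat x$. For $j\le N$, we choose $u_j$ once $y^{j+1}$ is known, orthogonal to $y^1,\ldots,y^{j+1}$ and to the previous columns. The remaining columns are chosen orthogonal to all the $y^j$. Then the coordinates of $U^\top y^j$ with index at least $j-1$ vanish. The answer to the first call is $y^1$, because $0\in B_0$. For $j\ge2$, the point $U^\top y^j$ satisfies $(E_i)$ for all $i\ge j$, so the answer to call $j$ is determined by $u_1,\ldots,u_{j-1}$. The construction is therefore consistent, and $\xi:=U^\top\hat x$ satisfies $\xi_j=0$ for $j\ge N$.

For $(i)$, take $\lambda=1$ and $L=N$, so that $r_0=\eta\sqrt N$. Since $\xi_N=0$,
\[
\eta=(\eta-\xi_1)+(\xi_1-\xi_2)+\cdots+(\xi_{N-1}-\xi_N).
\]
The sum of the odd-numbered terms is an affine function of $\xi$ that vanishes on $A_0$ and whose gradient has entries in $\{0,\pm1\}$. So it is at most $\sqrt N\dist(\xi,A_0)$. Likewise, the sum of the even-numbered terms is at most $\sqrt N\dist(\xi,B_0)$. Thus $\dist(\xi,A_0)+\dist(\xi,B_0)\ge\eta/\sqrt N=r_0/N$.

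For $(ii)$, take $\lambda=\lambda_\theta$, and note that $2\lambda/(1+\lambda^2)=\cos\theta$. For large $L$,
\[
\frac{\norm{\xi-\xi^*}^2}{r_0^2}\ge\frac{\lambda^{2N-2}-\lambda^{2L}}{1-\lambda^{2L}}\ge\lambda^{2N}.
\]
It remains to prove \eqref{eq:sumeb}. The unit normals $\nu_1=e_1$ and $\nu_j=(e_j-\lambda e_{j-1})/\sqrt{1+\lambda^2}$ form a basis of $\R^L$, and $\ip{\nu_i}{\nu_j}=0$ for $|i-j|\ge2$. If $y=\sum_{j\text{ odd}}z_j\nu_j$ and $y'=\sum_{j\text{ even}}z_j\nu_j$ are unit vectors, then
\[
|\ip{y}{y'}|\le\frac{\lambda}{1+\lambda^2}\Big(\sqrt2\,|z_1z_2|+\sum_{j=2}^{L-1}|z_jz_{j+1}|\Big)\le\frac{\lambda}{1+\lambda^2}\sum_{j=1}^Lz_j^2=\cos\theta .
\]
Given $\zeta\in\R^L$, write $\zeta-\xi^*=y_A+y_B$, with $y_A$ in the span of the odd normals and $y_B$ in the span of the even ones. The last inequality implies that $\norm{\zeta-\xi^*}\ge\sin\theta\max\{\norm{y_A},\norm{y_B}\}$. Also,
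\[
\norm{\zeta-\xi^*}^2=\ip{\zeta-\xi^*}{y_A+y_B}\le\dist(\zeta,A_0)\norm{y_A}+\dist(\zeta,B_0)\norm{y_B}.
\]
These two estimates give \eqref{eq:sumeb}.
\end{proof}

Item $(i)$ matches Theorem~\ref{thm:free} exactly. Item $(ii)$ shows that the factor $\lambda_\theta$ of Theorem~\ref{thm:young} is optimal among all deterministic projection methods.

\subsection{The case of three or more sets}\label{sec:three}

Pierra's product space \cite{Pi84} reduces \eqref{CFP} to two sets. Equip $\E^m$ with the norm given by $\norm{\mathbf x}^2=\frac1m\sum_i\norm{x_i}^2$. Let $\mathbf A=\{(x,\ldots,x)\mid x\in\E\}$ and $\mathbf B=C_1\times\cdots\times C_m$, and start from $(x^0,\ldots,x^0)$. Writing $\bar x$ for the mean of the components of $\mathbf x$, the iteration \eqref{RAP} alternates between the updates
\[
x_i\leftarrow x_i+\alpha_k(\bar x-x_i)\qquad\text{and}\qquad x_i\leftarrow x_i+\alpha_k(P_{C_i}(x_i)-x_i),\qquad i=1,\ldots,m.
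\]
For $\alpha_k\equiv1$ this is the mean projection algorithm.

\begin{proposition}\label{prop:product}
If $\varphi$ is a modulus for $C_1,\ldots,C_m$, then $a\mapsto a+\varphi(2\sqrt m\,a)$ is a modulus for $\mathbf A,\mathbf B$. Moreover, $\dist(\bar x,C)\le\dist(\mathbf x,\mathbf A\cap\mathbf B)$ for all $\mathbf x$. Hence the results of Section~\ref{sec:rates} apply to any number of sets.
\end{proposition}

\begin{proof}
We have $P_{\mathbf A}(\mathbf x)=(\bar x,\ldots,\bar x)$, so $\norm{\bar x-c}\le\norm{\mathbf x-(c,\ldots,c)}$ for all $c\in C$. This gives the second assertion. It also shows that $\bar x\in\Omega$ whenever $\mathbf x$ lies in the corresponding set for $\mathbf A,\mathbf B$. If such an $\mathbf x$ is within $a$ of both $\mathbf A$ and $\mathbf B$, then $P_{\mathbf A}(\mathbf x)$ is within $2a$ of $\mathbf B$, so $d(\bar x)\le2\sqrt m\,a$. Therefore $\dist(\mathbf x,\mathbf A\cap\mathbf B)\le a+\varphi(2\sqrt m\,a)$.
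\end{proof}

We now show that the scheme \eqref{scheme} cannot achieve this in the original space. The example is a truncation of the representation associated with Haagerup's positive definite function $w\mapsto q^{|w|}$, see \cite{Ha79,PS86}, here for the free product of three groups of order two.

\begin{theorem}[No acceleration for three sets]\label{thm:three}
Let $\kappa>10$ and $N\ge1$. There are a Euclidean space $\E$, subspaces $C_1,C_2,C_3$ with $C=\{0\}$, and a unit vector $x^0$ with the following properties.
\begin{enumerate}[$(i)$]
\item $\dist(x,C)\le\kappa\,d(x)$ for all $x\in\E$.
\item For every choice of weights and of relaxation parameters in $[0,2]$, the iterates of \eqref{scheme} satisfy
\[
\dist(x^k,C)\ge\Big(\frac{\kappa^2-100}{\kappa^2+100}\Big)^k\qquad\forall\,k\le N .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Call a word in the letters $1,2,3$ \emph{reduced} if consecutive letters are different. Let $\mathcal W$ be the set of reduced words of length at most $N$, including the empty word $o$. Let $\E=\R^{\mathcal W}$, with standard basis $\{f_w\}$, and take $x^0=f_o$. We use the convention that $x_w=0$ for words of length $N+1$. With $\tau=10/\kappa<1$, define $C_i$ by the equations
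\[
x_i=\tau x_o,\qquad x_{wi}=x_w\quad\text{for every nonempty $w\in\mathcal W$ not ending in $i$}.
\]
Each coordinate occurs in exactly one of these equations, and each coefficient vector has squared norm at most $2$. So the sum of their squared residuals is at most $2\dist^2(x,C_i)$.

To prove $(i)$, let $T^2=\sum_{w\ne o}x_w^2$. Consider the vectors $(x_w)$ and $(x_{wi})$, both indexed by the pairs $(w,i)$ in which $w\in\mathcal W$ is nonempty and does not end in $i$. The first has norm $\sqrt2\,T$, the second has norm at most $T$, and their difference has norm at most $\sqrt6\,d(x)$. Hence
\[
T\le\frac{\sqrt6}{\sqrt2-1}\,d(x)\le6\,d(x),\qquad \tau|x_o|\le|x_1|+\sqrt2\,d(x)\le8\,d(x).
\]
It follows that $\norm{x}\le10\,d(x)/\tau=\kappa\,d(x)$. This proves $(i)$ and shows that $C=\{0\}$.

For $(ii)$, let $R_i=2P_{C_i}-I$, and put $q=(1-\tau^2)/(1+\tau^2)$ and $\sigma=2\tau/(1+\tau^2)$. Then $R_if_o=qf_o+\sigma f_i$. Also, $R_if_w=f_{wi}$ if $w$ is nonempty, has length less than $N$ and does not end in $i$. By induction, for every reduced word $i_1\cdots i_k$ with $k\le N$,
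\[
R_{i_k}\cdots R_{i_1}f_o=q^kf_o+\sigma\sum_{j=1}^kq^{j-1}f_{i_j\cdots i_k}.
\]
Since $R_i^2=I$, any product of at most $k$ reflections equals a product along a reduced word of length at most $k$. It therefore maps $f_o$ to a vector whose $o$-coordinate is at least $q^k$.

Finally, $(1-\alpha)I+\alpha P_{C_i}=(1-\frac\alpha2)I+\frac\alpha2R_i$. Each step of \eqref{scheme} thus applies a convex combination of the linear maps $I,R_1,R_2,R_3$. Consequently $x^k$ is a convex combination of vectors as above, and $\norm{x^k}\ge q^k$. This is $(ii)$.
\end{proof}

The same example works for every $m\ge3$, by repeating sets. Both lower bounds extend to general error bounds.

\begin{corollary}\label{cor:lower}
Let $\varphi$ be continuous, concave and nondecreasing on $[0,\infty)$, with $\varphi(0)=0$. Let $\varepsilon>0$ satisfy $\kappa:=\varphi(\varepsilon)/\varepsilon>10$. Consider the problems with $r_0=\varphi(\varepsilon)$ for which $\varphi$ is a modulus. To guarantee a distance to $C$ smaller than $\varphi(\varepsilon)/2$ on all of them,
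\begin{enumerate}[$(i)$]
\item for $m=2$, every deterministic projection method needs more than $\kappa/6$ calls;
\item for $m\ge3$, the scheme \eqref{scheme} needs more than $\kappa^2/400$ steps, however its parameters are chosen.
\end{enumerate}
\end{corollary}

\begin{proof}
Take the example of Theorem~\ref{thm:lower}$(ii)$ with $\sin\theta=2/\kappa$, and the example of Theorem~\ref{thm:three} with $x^0$ scaled to norm $r_0$. In both, $\dist(x,C)\le\min\{\kappa\,d(x),\varphi(\varepsilon)\}$ on $\Omega$. By concavity and monotonicity, this is at most $\varphi(d(x))$. So $\varphi$ is a modulus. If $N\le\kappa/6$, then $\lambda_\theta^{2N}\ge1-4N/\kappa\ge1/4$. If $k\le\kappa^2/400$, then the bound in Theorem~\ref{thm:three}$(ii)$ is at least $1-200k/\kappa^2\ge1/2$.
\end{proof}

Item $(i)$ matches Corollary~\ref{cor:rates}$(i)$ up to constants. For $\varphi(a)=a^\gamma$, it shows that the exponent $\gamma/(1-\gamma)$ is optimal for two sets. Item $(ii)$ shows that, for three or more sets, no dimension-free bound for \eqref{scheme} improves the exponent $\gamma/(2(1-\gamma))$ of \cite{LL24}.

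\section{Applications to conic feasibility problems}\label{sec:cone}

Let $A=\mathcal K$ be a closed convex cone and let $B=\mathcal V$ be an affine space that meets it. If $\mathcal K$ is symmetric, a H\"olderian error bound with exponent $2^{-\ell}$ holds on every bounded set \cite[Proposition~6.6]{LL24}, see also \cite{Lo21,St00}. Here $\ell=d_{\rm PPS}(\mathcal K,\mathcal V)$ is the least number of facial reduction steps needed to reach the partial polyhedral Slater condition. It is at most the singularity degree. For $\ell\ge1$, the rate obtained in \cite{DLW17,LL24} is $O(k^{-1/(2(2^\ell-1))})$.

\begin{theorem}[Symmetric cones]
Let $\mathcal K$ be symmetric and let $\ell\ge1$. With $\alpha_k=(2k+3)/(k+4)$, or with the adaptive rule, the iterates of \eqref{RAP} converge to some $x^*\in\mathcal K\cap\mathcal V$ and
\[
\norm{x^k-x^*}=O\big(k^{-1/(2^\ell-1)}\big).
\]
\end{theorem}

\begin{proof}
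Here $\gamma=2^{-\ell}\le1/2$, so $2/(1-\gamma)\le4$. Apply Theorem~\ref{thm:holder} with $b=5$, or Corollary~\ref{cor:rates}$(ii)$.
\end{proof}

The parameters do not depend on $\ell$, so no facial reduction has to be carried out. The improvement could not have come from a better analysis of the unrelaxed method. Indeed, Ochiai, Sekiguchi and Waki \cite{OSW24} exhibit $3\times3$ semidefinite problems of singularity degree $2$ on which the rate $k^{-1/6}$ of alternating projections is attained. On those problems, \eqref{RAP} converges at rate $O(k^{-1/3})$ from every starting point.

For the exponential cone and the plane $\{(x,0,z)\mid x,z\in\R\}$, there is an entropic modulus, equal to $\kappa a\ln(1/a)$ near $0$ \cite{LLP23}. Evaluating the bound of \cite[Theorem~4.7]{LL24} for this modulus gives $O(e^{-ck^{1/3}})$. Corollary~\ref{cor:rates}$(iii)$ improves this to $O(e^{-c\sqrt k})$.

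\section{Concluding remarks}\label{sec:conc}

For two convex sets, the classical relaxation scheme contains an optimal method, and Young's formula describes its worst-case linear rate. For three sets, the same scheme admits no such acceleration unless the problem is first lifted to a product space.

\subsection{On momentum methods and related concepts}

The \emph{orders} $1/k$, $\kappa\ln(1/\varepsilon)$ and $k^{-\gamma/(1-\gamma)}$ were already attainable by algorithms outside \eqref{scheme}. One can apply Nesterov's method, with restarts, to the minimization of $\frac12\dist^2(\cdot,B)$ over $A$, see \cite{RG22,RA20}. Likewise, Kim's accelerated Douglas--Rachford method \cite{Ki21} guarantees an infeasibility of about $2r_0/k$ after $k$ projections. These algorithms store a momentum or anchor vector, and their iterates need not be Fej\'er monotone. Our results show that relaxation alone suffices, and they give the exact optimal values $r_0/k$ and $\lambda_\theta$. The parameters in Theorem~\ref{thm:holder} have the same form as Nesterov's momentum coefficients, for which similar thresholds on $b$ appear in \cite{ADR19}.

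Acceleration on linear problems does not always survive the passage to convex ones. For subspaces, the points $p^k$ obey a recurrence of heavy-ball type, and the heavy-ball method does not accelerate on the class of smooth strongly convex functions \cite{GTD23}. The extension succeeds here because a normal vector remains normal after multiplication by $\alpha-1$, which is what gives \eqref{eq:mono}.

With constant $\alpha$, \eqref{RAP} is the Peaceman--Rachford method applied to $\frac t2\dist^2(\cdot,A)$ and $\frac t2\dist^2(\cdot,B)$, where $t=\alpha/(2-\alpha)$. It thus belongs to the family of damped Douglas--Rachford methods studied in \cite{BLT17,DY17}, whose analysis under consistent error bounds was proposed in \cite[Section~7.2]{LL24}.

\subsection{Future directions}

All the estimates in Sections~\ref{sec:key} and \ref{sec:rates} hold in Hilbert spaces. Finite dimension was used only for the existence of a modulus and for the last assertion of Theorem~\ref{thm:free}. Our lower bounds, on the other hand, need the dimension to grow with the number of steps, and exponentially so in Theorem~\ref{thm:three}. We do not know whether relaxation can accelerate cyclic projections onto three sets in a fixed dimension. It would also be interesting to find analogues of Theorem~\ref{thm:key} for Bregman projections, such as those in Sinkhorn's algorithm, and to determine the optimal parameters when $A\cap B=\emptyset$.

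\end{document}
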